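# A sharp and stable Payne theorem for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a second eigenfunction or a least energy nodal solution for the fractional $p$-Laplacian. Bobkov and Kolonitskii proved that in a Steiner symmetric set the supports of $u_+$ and $u_-$ touch the boundary. For $C^{1,1}$ Steiner symmetric domains and all $0<s<1<p$, we prove that the fractional normal derivative of $u$ changes sign. We deduce the Payne property for every open set close to such a domain, with no symmetry or regularity assumed of that set. In a ball, $u$ is nonradial, and its nodal set meets the boundary in exactly one parallel.

## 1. Introduction

Let $N\ge2$, $0<s<1<p$, and let $\Omega\subset\mathbb R^N$ be bounded and open. Write
$$\phi(t)=|t|^{p-2}t,\qquad Dw=w(x)-w(y),\qquad K(x,y)=|x-y|^{-N-sp},\qquad d\mu=K\,dx\,dy,$$
and $w_\pm=\max(\pm w,0)$. Let $W=W(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $[w]=(\int|Dw|^pd\mu)^{1/p}$. The operator $L=(-\Delta)^s_p$ is given by $\langle Lw,\eta\rangle=\int\phi(Dw)D\eta\,d\mu$. We consider
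$$Lu=f(u)\ \text{ in }\Omega,\qquad u\in W(\Omega),\tag{1.1}$$
with energy $J(w)=\frac1p[w]^p-\int F(w)$, where $F(t)=\int_0^tf$. There are two cases.

* **(E)** $f=\lambda_2(\Omega)\phi$, where $\lambda_2(\Omega)$ is the second eigenvalue.
* **(S)** $f\in C(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$, and $|f(t)|\le C(1+|t|^{q-1})$ for some $q>p$ below the critical exponent $p_s^*$. On each half-line, $f/\phi$ increases strictly with $|t|$ from $0$ to $\infty$. Moreover, $f'(t)\le C|t|^{p-2}$ for $0<|t|<1$.

Case (S) includes all finite sums of powers $|t|^{q-2}t$ with $p<q<p_s^*$. A *minimal nodal solution* means a second eigenfunction in case (E), and a sign-changing solution of least energy in case (S). Its nodal set $\mathcal Z(u)$ is the closure of $\{x\in\Omega:u(x)=0\}$. A set is *Steiner symmetric* if it is symmetric in $x_1$ and convex in the direction $e_1$.

### Previous results

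Bobkov and Kolonitskii [BK] proved that if $\Omega$ is Steiner symmetric, then every minimal nodal solution satisfies
$$\operatorname{dist}(\operatorname{supp}u_+,\partial\Omega)=\operatorname{dist}(\operatorname{supp}u_-,\partial\Omega)=0.\tag{1.2}$$
As they point out, this allows $u$ to oscillate near $\partial\Omega$, and leaves open whether $u$ can be radial in a ball.

For $p=2$, second eigenfunctions of a ball are nonradial [BBDG, FFTW]. Ortega [Or] recently obtained a Pohozaev identity for $C^2$ domains, locally Lipschitz $f$ and $s>\frac12-\frac1p$. Combined with (1.2), it gives nonradiality of second eigenfunctions when $p\ge2$ and $s>\frac12-\frac1p$.

For local operators, see [Su] on convex domains, [Bo] on circularly symmetric domains and [MS] on perturbations. I know of no earlier Payne-type theorem for $s<1$ on domains without symmetry, even for $p=2$.

### New results

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. If $\Omega$ is $C^{1,1}$, then $u/\delta^s$ extends continuously to $\overline\Omega$. Its restriction to $\partial\Omega$ is the fractional normal derivative, denoted by $\operatorname{tr}u$.

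**Theorem 1.** *Let $\Omega$ be a bounded Steiner symmetric $C^{1,1}$ domain and $u$ a minimal nodal solution. Then $\operatorname{tr}u$ takes both positive and negative values.*

Thus $u\ge c\delta^s$ near one boundary point and $u\le-c\delta^s$ near another. The rate is optimal, since $|u|\le C\delta^s$.

**Theorem 2.** *Let $\Omega$ be as in Theorem 1. There are $\varepsilon,\rho>0$ with the following property. Let $\Omega'$ be any open set with*
$$\{\delta>\varepsilon\}\subset\Omega'\subset\Omega+B_\varepsilon,$$
*and let $u$ be a minimal nodal solution in $\Omega'$. Then there are $x_\pm\in\partial\Omega'$ such that*
$$\pm u\ge0\ \text{ in }B_\rho(x_\pm),\qquad \Omega'\cap B_\rho(x_\pm)\subset\operatorname{supp}u_\pm .$$
*In particular, (1.2) holds in $\Omega'$. If $\Omega'$ and its complement are connected, then $\mathcal Z(u)$ meets $\partial\Omega'$.*

**Theorem 3.** *In a ball $B$, every minimal nodal solution $u$ is nonradial. It is axially symmetric and nonincreasing in the polar angle, and $\operatorname{tr}u$ is strictly decreasing in that angle. The set $\mathcal Z(u)\cap\partial B$ is exactly one $(N-2)$-sphere, that is, two points if $N=2$.*

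All three theorems hold for all $s$ and $p$. Note that [BK] needs no boundary regularity and no bound on $f'$, and allows $N=1$. For rough Steiner symmetric sets not covered by Theorem 2, we do not improve (1.2).

As in [BBDG, BK], we polarize across a hyperplane displaced by a distance of order $t$. For even $u$ this gains energy $ct^2$, but it is admissible only if $u\ge0$ in a boundary layer of width $t$. The main new step (Section 3) shows that if $\operatorname{tr}u\ge0$, such a layer can be created at cost $o(t^2)$. If $u$ is not even, we use a boundary point lemma for sign-changing solutions (Section 4) and a Pohozaev identity (Section 5).

## 2. Preliminaries

We use the following known facts.

**(K1)** In case (E), $\lambda_2$ is the infimum of $\max_{S^1}[h]^p$ over odd continuous maps $h:S^1\to\{w\in W:\|w\|_p=1\}$. It is the least eigenvalue with a sign-changing eigenfunction, and all its eigenfunctions change sign. An eigenfunction of constant sign is nonzero a.e. in $\Omega$. See [BP].

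In case (S), minimal nodal solutions exist and minimize $J$ among sign-changing $w$ with $J'(w)w_\pm=0$. For every sign-changing $w\in W$, this class contains some $aw_+-bw_-$ with $a,b>0$. See [CNW] and [BK, §3.2].

In both cases solutions are bounded, and continuous in $\Omega$; see [BK, §1] and its references.

**(K2)** Let $\Omega$ be $C^{1,1}$. Then $W$ consists of the $W^{s,p}(\mathbb R^N)$ functions vanishing off $\Omega$. If $w\in W$ and $Lw\in L^\infty(\Omega)$, then $w\in C^s(\mathbb R^N)$ and $w/\delta^s\in C^\alpha(\overline\Omega)$ for some $\alpha\in(0,1)$. The torsion function $T\in W$, defined by $LT=1$, satisfies $T\asymp\delta^s$. The weak comparison principle holds, as does the interior estimate
$$R^s[w]_{C^s(B_{R/8}(x))}\le C\sup_{B_R(x)}|w|+C\Big(R^{sp}\|Lw\|_{L^\infty(B_{4R}(x))}+R^{sp}\!\int_{B_R(x)^c}\!|w(y)|^{p-1}K\,dy\Big)^{\frac1{p-1}}.$$
See [IMS] and [IM, Theorem 1.1 and §2].

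In Sections 2–6, $\Omega$ is a bounded $C^{1,1}$ domain with outer normal $\nu$.

### Elementary inequalities

Put $V(a)=|a|^{p/2}\operatorname{sgn}a$ and
$$\beta(a,b)=\tfrac1p|a|^p-\tfrac1p|b|^p-\phi(b)(a-b),\qquad \mathcal B(w,u)=\int\beta(Dw,Du)\,d\mu .$$
It is standard that
$$\beta(a,b)\asymp(|a|+|b|)^{p-2}|a-b|^2\asymp(\phi(a)-\phi(b))(a-b)\asymp|V(a)-V(b)|^2.\tag{2.1}$$
Since $\int_{\Omega^c}K(x,y)\,dy\ge c\,\delta(x)^{-sp}$, all $w,u\in W$ satisfy
$$\int_\Omega\beta(w,u)\,\delta^{-sp}\le C\mathcal B(w,u).\tag{2.2}$$
On bounded subsets of $W$, Cauchy–Schwarz gives
$$\int(|Dw|+|Du|)^{p-1}|D(w-u)|\,d\mu\le C\mathcal B(w,u)^{1/2}.\tag{2.3}$$
The function $f$ is increasing, and on bounded intervals
$$|f(a)-f(b)|\le C|\phi(a)-\phi(b)|.\tag{2.4}$$
For antisymmetric $\Phi(x,y)$ we have the product rule
$$\int\Phi\,D(\chi w)\,d\mu=\int\Phi\,Dw\,\min\{\chi(x),\chi(y)\}\,d\mu+2\int\Phi\,w(x)(D\chi)_+\,d\mu.\tag{2.5}$$

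### Minimality

Let $u$ be a minimal nodal solution and $m=J(u)$. Let $\mathcal C=[0,\infty)^2$ in case (S), and $\mathcal C=\{\ell\in[0,\infty)^2:\ell_1+\ell_2=2\}$ in case (E). Put $\mathbf 1=(1,1)$ and
$$w_\ell=\ell_1^{1/p}w_+-\ell_2^{1/p}w_-,\qquad\Psi(w)=\sup_{\ell\in\mathcal C}J(w_\ell),\qquad\mathcal N(w)=|J'(w)w_+|+|J'(w)w_-|.$$
By (K1),
$$\Psi(w)\ge m\quad\text{for every sign-changing }w\in W.\tag{2.6}$$
In case (E), where $m=0$, this follows by taking the $L^p$ unit circle of $\operatorname{span}(w_+,w_-)$ and using $[|z|]\le[z]$.

**Lemma 2.1.** *For $w\in W$ close to $u$ in $L^p$ and all $\ell\in\mathcal C$,*
$$J(w_\ell)\le J(w)+\mathcal N(w)|\ell-\mathbf 1|-c\min\{|\ell-\mathbf 1|^2,|\ell-\mathbf 1|\}.$$
*In particular, $\Psi(w)\le J(w)+C\mathcal N(w)^2$ if $\mathcal N(w)$ is also small.*

*Proof.* The function $|Dw_\ell|^p=(\ell_1^{1/p}|Dw_+|+\ell_2^{1/p}|Dw_-|)^p$ is concave in $\ell$. So is $-F(w_\ell)$, because $\partial_aF(a^{1/p}t)=\frac1p|t|^p(f/\phi)(a^{1/p}t)$. The gradient of $J(w_\ell)$ at $\mathbf 1$ has norm at most $\mathcal N(w)$. It therefore suffices to prove strong concavity near $\mathbf 1$, uniformly in $w$.

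In case (E), consider the pairs $(x,y)$ for which $w(x)$ and $-w(y)$ lie in a suitable fixed compact subset of $(0,\infty)$. They form a set of measure at least $c$. For them, $|Dw_\ell|^p$ is strongly concave along $\mathcal C$ near $\mathbf 1$.

In case (S), we have $t(f/\phi)'(t)\ge c$ on some interval in $(0,\max u)$ and on some interval in $(\min u,0)$. The function $w$ takes values in the middle third of each interval on a set of measure at least $c$. These two sets make $\int F(w_\ell)$ strongly convex near $\mathbf 1$. ∎

### Polarization

Let $\sigma_b(x)=(2b-x_1,x_2,\dots,x_N)$. Define $P_bw=\min(w,w\circ\sigma_b)$ on $\{x_1>b\}$ and $P_bw=\max(w,w\circ\sigma_b)$ elsewhere. Then $P_bw$ is equimeasurable with $w$, and $(P_bw)_\ell=P_b(w_\ell)$.

Let $E_\pm=\{x_1>b,\ \pm(w-w\circ\sigma_b)>0\}$. Grouping the points $x,\sigma_bx,y,\sigma_by$ gives the classical identity
$$J(w)-J(P_bw)=2(p-1)\int_{E_+}\!\int_{E_-}\!\big(K(x,y)-K(x,\sigma_by)\big)\int_{w(\sigma_bx)}^{w(x)}\!\int_{w(y)}^{w(\sigma_by)}\!|z-z'|^{p-2}\,dz'dz\,dy\,dx.\tag{2.7}$$
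The integrand is positive.

## 3. Removing the negative part from a boundary layer

This section uses neither symmetry nor minimality.

**Proposition 3.1.** *Let $u$ solve (1.1), with $\operatorname{tr}u\ge0$. For small $t>0$ there is $w\in W$, depending on $t$, such that*
$$w\ge0\ \text{ on }\{\delta\le t\},\qquad |w|\le2\|u\|_\infty,\qquad\mathcal B(w,u)=o(t^2).$$

*Proof.* Call a smooth vector field $X$ *outward* if $X\cdot\nu>0$ on $\partial\Omega$. Take an outward field supported within distance $r$ of $\partial\Omega$, where $r$ is fixed in Step 2. Let $\varphi_t$ be its flow, and put $w^t=w\circ\varphi_t$ and $\Omega_t=\varphi_t^{-1}(\Omega)$. For small $t$,
$$\{\delta>Ct\}\subset\Omega_t\subset\{\delta>ct\}.$$
Define
$$M(t)=\min\{\mathcal B(w,u):w\in W,\ w\ge0\text{ off }\Omega_t\}.$$
The functional is coercive and strictly convex, so there is a unique minimizer $v$. Truncating $v-u$ does not increase $\mathcal B(v,u)$. Hence $0\le v-u\le\|u\|_\infty$. It suffices to prove $M(t)=o(t^2)$.

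**Step 1: $M(t)\le Ct^{1+\alpha}$.** By (K2), $u\ge-C\delta^{s+\alpha}$. Let $\chi_\rho$ be a cutoff equal to $1$ on $\{\rho/2\le\delta\le\rho\}$, supported in $\{\rho/4\le\delta\le2\rho\}$, with $|\nabla\chi_\rho|\le C/\rho$. Put $z=C\sum\rho^{s+\alpha}\chi_\rho$, summing over dyadic $\rho\le Ct$. Then $u+z$ is admissible. For $1<k<\infty$, the interpolation inequality
$$[g]_{W^{s,k}}\le C\|g\|_k^{1-s}\|\nabla g\|_k^s,\tag{3.1}$$
applied to each term, gives $[z]_{W^{s,k}}^k\le Ct^{1+k\alpha}$.

If $p\le2$, then $\mathcal B(u+z,u)\le C[z]^p$. If $p>2$, the bound $|Du|\le C|x-y|^s$ gives $\mathcal B(u+z,u)\le C[z]^p+C[z]_{W^{s,2}}^2$. The claim follows.

**Step 2: a doubling inequality.** Fix $0\le\eta\in C_c^\infty(\Omega)$ and put
$$\omega=(v^t-v-t\eta)_+,\qquad A=v+\omega,\qquad Z=v^t-\omega .$$
The function $\omega$ vanishes off $\Omega_t$ and on $\{\delta>r\}$. For small $t$ we have $A\ge v^t-t\eta\ge0$ off $\Omega_{2t}$. Hence $M(2t)\le\mathcal B(A,u)$.

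Set $Q=\frac1p([A]^p+[Z]^p-[v]^p-[v^t]^p)$. By the definition of $\mathcal B$,
$$\mathcal B(A,u)+\mathcal B(Z,u^t)=\mathcal B(v,u)+\mathcal B(v^t,u^t)+Q+\langle Lu^t-Lu,\omega\rangle .$$
The map $\varphi_t$ changes $dx$ and $d\mu$ by factors $1+O(t)$. Thus $\mathcal B(v^t,u^t)\le(1+Ct)M(t)$. Both $\omega$ and $\omega\circ\varphi_t^{-1}$ belong to $W$. Testing (1.1) with them gives
$$\langle Lu^t-Lu,\omega\rangle\le\int(f(u^t)-f(u))\,\omega+Ct\int|Du^t|^{p-1}|D\omega|\,d\mu .$$
Here we used $\int|f(u^t)|\omega\le C\int|Du^t|^{p-1}|D\omega|\,d\mu$, which follows by restricting the last integral to $y\notin\Omega$.

We have $u^t\le A+t\eta$, $0\le\omega\le A-u$ and $|A|\le2\|u\|_\infty$. By (2.1), (2.2) and (2.4),
$$\int(f(A)-f(u))\,\omega\le\theta\,\mathcal B(A,u),\qquad\theta=C_0r^{sp},$$
where $C_0$ does not depend on $X$, $r$ or $\eta$. Fix $r$ so small that $\theta<\frac12$ and $\lambda:=\frac{2+\theta}{1-\theta}<2^{1+\alpha}$. Altogether,
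$$\begin{aligned}(1-\theta)\mathcal B(A,u)+\mathcal B(Z,u^t)\le{}&(2+Ct)M(t)+Q+Ct\int|Du^t|^{p-1}|D\omega|\,d\mu\\&+\int(f(A+t\eta)-f(A))\,\omega.\end{aligned}\tag{3.2}$$

With $a=Dv$ and $b=Dv^t$, the integrand of $pQ$ is $h(D\omega)$, where
$$h(d)=|a+d|^p+|b-d|^p-|a|^p-|b|^p.$$
This convex function vanishes at $0$ and at $b-a$. The number $D\omega$ lies between $0$ and $b-a-tD\eta$.

Now take $\eta=0$, and denote the resulting functions by $\omega_0,A_0,Z_0$. Then $Q\le0$. Write $\omega_0=(v^t-u^t)-(Z_0-u^t)$ and use (2.3) and Young's inequality in (3.2). For small $t$ we get
$$(1-\theta)\mathcal B(A_0,u)+\tfrac12\mathcal B(Z_0,u^t)\le(2+\theta)M(t)+Ct^2.$$
Thus $M(2t)\le\lambda M(t)+Ct^2$. Since $\lambda<4$, iteration gives $M(t)\le\lambda^jM(2^{-j}t)+Ct^2$. By Step 1, the first term tends to zero as $j\to\infty$. Therefore
$$M(t)+\mathcal B(A_0,u)+\mathcal B(Z_0,u^t)\le Ct^2.\tag{3.3}$$

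**Step 3: $M(t)=o(t^2)$ for $p\le2$.** Let $G=u_-^{p/2}$. Since $A_0\ge\max(u,u^t)$, we have $(G-G^t)_+\le V(A_0)-V(u)$. By (2.2) and (3.3), the functions $(G-G^t)_+/t$ are bounded in $L^2(\Omega,\delta^{-sp}dx)$. They vanish off $\Omega$. A weak limit $g\ge0$, extended by zero, therefore satisfies
$$-X\cdot\nabla G\le g\ \text{ in }\mathcal D'(\mathbb R^N),\qquad\int_\Omega g^2\delta^{-sp}<\infty.$$

Near a given $x_0\in\partial\Omega$, we may take $X$ equal to any constant vector $e$ with $e\cdot\nu(x_0)>0$. Do this for $N$ independent vectors, cover $\partial\Omega$ by finitely many such neighbourhoods, and let $g$ be the sum of the resulting functions. In each neighbourhood, $-\partial_eG\le g$ for all $e$ in the convex hull of the chosen vectors.

If $\delta(x)\le\rho$ and $\rho$ is small, the rays from $x$ in these directions leave $\overline\Omega$ within distance $C\rho$. Mollifying, integrating along the rays and averaging over directions, we obtain
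$$G(x)\le C\int_{B_{C\rho}(x)}g(y)|x-y|^{1-N}dy\quad\text{for a.e. }x\text{ with }\delta(x)\le\rho.$$
Let $g_\rho=g1_{\{\delta\le C'\rho\}}$ with $C'$ large, so that $\|g_\rho\|_2^2=o(\rho^{sp})$. Put $H=(\rho^{-2}-\Delta)^{-1/2}g_\rho$. The kernel of this Bessel potential is positive, and is at least $c|x|^{1-N}$ for $|x|\le C\rho$. Thus $G\le CH$ on $\{\delta\le\rho\}$.

By Plancherel's theorem, $Y=C\chi_\rho H$ satisfies $\|Y\|_2\le C\rho\|g_\rho\|_2$ and $\|\nabla Y\|_2\le C\|g_\rho\|_2$. For $z_\rho=Y^{2/p}$ it follows that
$$\|z_\rho\|_p^p\le C\rho^2\|g_\rho\|_2^2,\qquad\|\nabla z_\rho\|_p^p\le C\|Y\|_2^{2-p}\|\nabla Y\|_2^p\le C\rho^{2-p}\|g_\rho\|_2^2.$$
By (3.1), $[z_\rho]^p=o(\rho^2)$. Also $z_\rho\ge u_-$ on $\{\rho/2\le\delta\le\rho\}$. Summing over dyadic $\rho\le Ct$ gives an admissible function $u+z$ with $\mathcal B(u+z,u)\le C[z]^p=o(t^2)$.

**Step 4: $M(t)=o(t^2)$ for $p>2$.** For $\zeta$ vanishing off $\Omega$, put $\|\zeta\|_{\mathcal H}^2=\int|Du|^{p-2}|D\zeta|^2d\mu$. Then
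$$c\|\zeta\|_2\le\|\zeta\|_{\mathcal H}\le C[\zeta].$$
The upper bound is Hölder's inequality. For the lower bound, pairs with $y\notin\Omega$ control $\zeta$ on $\{|u|>\frac14\|u\|_\infty\}$. Pairs with $|u(y)|>\frac12\|u\|_\infty$ then control it on the rest of $\Omega$. Let $\mathcal H\subset L^2(\Omega)$ be the closure of $W$ in this norm. It is a Hilbert space in which $C_c^\infty(\Omega)$ is dense.

*(a) We have $\|v-u\|_1=o(t)$.* Write $\zeta_t=(v-u)/t$ and $\phi(Dv)-\phi(Du)=k_tD(v-u)$, where
$$k_t=(p-1)\int_0^1|Du+\tau D(v-u)|^{p-2}d\tau\asymp(|Du|+|Dv|)^{p-2}.$$
By (3.3), $\int k_t|D\zeta_t|^2d\mu\le C$, and $k_t\to k_0=(p-1)|Du|^{p-2}$ in $L^{p/(p-2)}(\mu)$.

For $\psi\in C_c^\infty(\Omega)$ and small $t$, minimality of $v$ gives $\int k_tD\zeta_tD\psi\,d\mu=0$. Since $(k_t-k_0)^2\le Ck_t|k_t-k_0|$, Cauchy–Schwarz yields $\int k_0D\zeta_tD\psi\,d\mu\to0$. Hence $\zeta_t\rightharpoonup0$ in $\mathcal H$. As $\zeta_t\ge0$, this proves (a).

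*(b) The functions $\omega_0/t$ converge in measure to some $\xi\in\mathcal H$.* Since $(u^t-u)_+\le A_0-u$, the functions $(u^t-u)_+/t$ are bounded in $L^2$. So the distribution $X\cdot\nabla u$ is bounded above by an $L^2$ function. In flow-box coordinates, $u$ is then locally of bounded variation along almost every trajectory. Consequently $(u^t-u)/t$ converges a.e.; where $X=0$ this is trivial. By (a), $\omega_0/t$ converges in measure.

Also, $\omega_0/t=(A_0-v)/t$ is bounded in $\mathcal H$. It therefore converges weakly in $\mathcal H$ to the same limit $\xi$. By Mazur's lemma, $\xi$ is a strong limit of nonnegative elements of $W$, and hence of nonnegative test functions.

*(c) Conclusion.* Given $\varepsilon\in(0,1)$, use (3.2) with $0\le\eta\in C_c^\infty(\Omega)$ such that $\|\xi-\eta\|_{\mathcal H}\le\varepsilon$. Then $\omega=(\omega_0-t\eta)_+$. Put
$$k=(|Dv|+|Dv^t|+|Du^t|+t|D\eta|)^{p-2},\qquad Y_t=k^{1/2}|D\omega|/t.$$
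Since $\omega_0=A_0-v=v^t-Z_0$, estimates (2.1) and (3.3) give
$$\int(|Dv|+|Dv^t|)^{p-2}|D\omega_0|^2d\mu+[\omega_0]^p+[v^t-u^t]^p\le Ct^2.$$
By Hölder's inequality, $Y_t$ is bounded in $L^2(\mu)$. By (b), it converges weakly to $(3|Du|)^{(p-2)/2}|D(\xi-\eta)_+|$, whose norm is at most $C\varepsilon$. Likewise $\omega/t\rightharpoonup(\xi-\eta)_+$ in $L^2(\Omega)$.

We have $h(d)=\frac12h''(\bar d)\,d\,(d-b+a)$ for some $\bar d$ in the convex hull of $0$, $d$ and $b-a$. For $d=D\omega$ we know that $d(d-b+a)\le t|d||D\eta|$ and $0\le h''(\bar d)\le Ck$. Moreover, $f$ is locally Lipschitz because $p>2$. So the sum of the last three terms in (3.2) is at most
$$Ct^2\Big(\int Y_t\,\big(k^{1/2}|D\eta|+|Du^t|^{p/2}\big)\,d\mu+\int\eta\,\frac\omega t\Big).$$
The factor multiplying $Y_t$ converges strongly in $L^2(\mu)$. The expression is therefore at most $(C\varepsilon+o(1))t^2$, with $C$ independent of $\varepsilon$.

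The number $\Lambda=\limsup_{t\to0}M(t)/t^2$ is finite by (3.3). We have shown that $4(1-\theta)\Lambda\le2\Lambda+C\varepsilon$. Since $\theta<\frac12$ and $\varepsilon$ is arbitrary, $\Lambda=0$. ∎

## 4. A boundary point lemma for sign-changing solutions

Strong comparison principles for $L$ commonly use a gap located far away to obtain a strict inequality [Ja, IMP]. We need a version that also works where both traces vanish. Put
$$\tau_R(w)=\int_{|y|>R}\phi(w(y))\,|y|^{-N-sp}dy.$$
Given $\rho>0$, let $B^j=B_{\rho(1+2^{-j})}$ for $j\ge0$. Let $\chi_j$ be a cutoff equal to $1$ on $B^{j+1}$, supported in $B_{\rho(1+\frac34 2^{-j})}$, with $|\nabla\chi_j|\le C2^j$.

**Lemma 4.1.** *Let $0\in\partial\Omega_n$. Let $u_n,v_n\in W(\Omega_n)$ be bounded in $C^s(B_2)$, vanish at $0$, and satisfy $\tau_1(|u_n|+|v_n|)\le C$. Suppose that*
$$Lu_n\le Lv_n+o(1)\ \text{ in }\Omega_n\cap B_2,\qquad\sup_{B_2}(u_n-v_n)_+\to0,$$
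*and that $\liminf(\tau_R(v_n)-\tau_R(u_n))>0$ for some $R\in(0,2]$. Then $u_n\le v_n$ near $0$ for all large $n$.*

*Proof.* The functions
$$x\mapsto\int_{B_R^c}\big(\phi(Du_n)-\phi(Dv_n)\big)K\,dy$$
are equicontinuous at $0$, where they equal $\tau_R(v_n)-\tau_R(u_n)$. So for large $n$ they exceed some $c>0$ on a fixed ball $B_{2\rho}\subset B_{R/2}$.

Let $w=(u_n-v_n)_+$ and test with $\chi_jw$. By (2.5) on $B_R\times B_R$ and the monotonicity of $\phi$,
$$c\int\chi_jw\le2\int_{B_R\times B_R}\big(\phi(Dv_n)-\phi(Du_n)\big)_+\,w(x)\,(D\chi_j)_+\,d\mu.$$
Fix $0<\gamma\le\min(1,p-1)$ with $s(1+\gamma)<1$. If $w(x)>0$, then $Dv_n-Du_n\le w(y)$, and hence
$$\big(\phi(Dv_n)-\phi(Du_n)\big)_+K\le Cw(y)^\gamma|x-y|^{-N-s(1+\gamma)}.$$

Let $I_j=\int_{B^j}w$. The $C^s$ bound gives $\sup_{B^j}w\le CI_j^{s/(N+s)}$. Split the $y$-integral into three parts: the ball $B^j$, the shells $B^i\setminus B^{i+1}$ with $i<j$, and $B_R\setminus B^0$. On $B^j$ use $|D\chi_j|\le C2^j|x-y|$. On the shells use $|x-y|\ge c2^{-i}$. With $\gamma'=\gamma s/(N+s)$, we get, uniformly in $j$,
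$$I_{j+1}\le I_j\Big(o(1)+C\sum_{i\le j}2^iI_i^{\gamma'}\Big).$$
Choose $\vartheta$ with $\vartheta^{\gamma'}=1/4$. Since $I_0\to0$, for large $n$ induction gives $I_j\le\vartheta^jI_0$ for all $j$. Thus $w=0$ in $B_\rho$. ∎

**Lemma 4.2.** *Suppose $0\in\partial\Omega$ and $\Omega$ has exterior tangent balls of radius $1$. Let $w\in W$ satisfy $|w|\le1$ and $|Lw|\le1$ in $\Omega\cap B_{16}$, and $\tau_1(|w|)\le1$. Then $\|w\|_{C^s(B_2)}\le C(N,s,p)$.*

*Proof.* Let $x\in\Omega\cap B_4$, and let $B_1(z)$ be the exterior ball at a boundary point nearest to $x$. Take a cutoff $\chi$ equal to $1$ on $B_{12}$ and supported in $B_{16}$. Then $|L(\chi w)|\le C$ in $\Omega\cap B_2(z)$.

In this set, compare $\pm\chi w$ with a large multiple of the torsion function of the shell $\{1<|y-z|<30\}$. This gives $|w(x)|\le C\delta(x)^s$ for $x\in B_4$.

For $x\in\Omega\cap B_2$, the interior estimate in (K2) with $R=\delta(x)/4$ now gives $[w]_{C^s(B_{\delta(x)/32}(x))}\le C$. Pairs of points that are farther apart are covered by $|w|\le C\delta^s$. ∎

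**Proposition 4.3.** *Let $u,v$ solve (1.1) and let $0\in\partial\Omega$. Suppose that $u\le v$ near $0$ and that*
$$\int_{\mathbb R^N}(\phi(v)-\phi(u))\,|y|^{-N-sp}dy\in(0,\infty].\tag{4.1}$$
*Then $\operatorname{tr}u(0)<\operatorname{tr}v(0)$.*

*Proof.* After a fixed dilation, Lemma 4.1 applies to $u_n=(1\pm\frac1n)u$ and $v_n=v$. Thus $(1\pm\frac1n)u\le v$ near $0$ for large $n$. This proves the claim unless both traces vanish at $0$. Suppose that they do, and put
$$t_*=\inf\{t\in[0,1]:tu\le v\text{ near }0\}<1.$$
By convexity, $tu\le v$ near $0$ for each $t\in(t_*,1]$.

Let $S=|u|+|v|$ and define $\Lambda(r)^{p-1}=\sup_{B_r}S^{p-1}+r^{sp}\tau_r(S)$. Since $\Lambda(r)^{p-1}\ge cr^{sp}$ for small $r$, there are $r_n\to0$ with $\Lambda(16r_n)\le C\Lambda(r_n)$. From now on let $u_n=u(r_n\cdot)/\Lambda(r_n)$, and define $v_n$ and $S_n$ in the same way. Then
$$\sup_{B_1}S_n^{p-1}+\tau_1(S_n)=1.\tag{4.2}$$
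The numbers $b_n=r_n^{sp}\Lambda(r_n)^{1-p}$ are bounded, and $\tau_R(u_n)=b_n\tau_{Rr_n}(u)$. In the rescaled domain, $Lu_n=b_nf(u(r_n\cdot))$, which tends to $0$ uniformly on $B_{16}$. The same holds for $v_n$. By Lemma 4.2, both sequences are bounded in $C^s(B_2)$.

For every $R\in(0,2]$ we have:

1. if $(v_n)_-\to0$ uniformly in $B_2$, then $\limsup\tau_R(v_n)\le0$;
2. if $(u_n)_+\to0$ uniformly in $B_2$, then $\liminf\tau_R(u_n)\ge0$.

Indeed, if (1) failed, we could apply Lemma 4.1 along a subsequence to $\frac1nT(r_n\cdot)$ and $v_n$. This would give $v\ge cT$ near $0$, so $\operatorname{tr}v(0)>0$. The proof of (2) is the same.

*Case $\tau_0(S)<\infty$.* Here $\int_{B_2}S_n^{p-1}|y|^{-N-sp}dy\to0$, so $S_n\to0$ uniformly in $B_2$. By (4.2), $b_n\to1/\tau_0(S)$. By (4.1), $\tau_1(v_n)-\tau_1(u_n)$ then has a positive limit. This contradicts (1) and (2).

*Case $\tau_0(S)=\infty$.* Here $b_n\to0$. So the values of $u$ and $v$ outside any fixed neighbourhood of $0$ contribute $o(1)$ to the rescaled tails.

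Call a sequence *negligible* if it tends to $0$ in $L^1(B_R^c,|y|^{-N-sp}dy)$ for every $R>0$. The sequences below are equicontinuous on $B_2$, so the negligible ones also tend to $0$ uniformly there.

The sequence $(\phi(tu_n)-\phi(v_n))_+$ is negligible for each $t\in(t_*,1]$. Letting $t\downarrow t_*$ shows that it is negligible for $t=t_*$ too. Moreover,
$$\limsup\big(\tau_R(v_n)-\tau_R(t_*u_n)\big)\le0\quad\text{for all }R\in(0,2].$$
For $t_*=0$ this is (1). For $t_*>0$, its failure and Lemma 4.1 would give $(t_*-\frac1n)u\le v$ near $0$ for some large $n$, contrary to the definition of $t_*$.

Hence $\phi(v_n)-\phi(t_*u_n)$ is negligible. From the identity
$$(1-t_*^{p-1})\phi(u_n)=\big(\phi(u_n)-\phi(v_n)\big)+\big(\phi(v_n)-\phi(t_*u_n)\big)$$
we see that $\phi(u_n)_+$ is negligible. By (2), so is $\phi(u_n)_-$, and therefore so is $\phi(v_n)$. This contradicts (4.2). ∎

## 5. The Pohozaev identity for minimal nodal solutions

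Let $X$ be a smooth field with bounded first and second derivatives, and let $\varphi_t$ be its flow. A change of variables gives
$$\Pi(X):=\frac d{dt}\Big|_{t=0}J(u\circ\varphi_t)=\int F(u)\operatorname{div}X-\frac1p\int|Du|^p\,\Theta_X\,d\mu .$$
Here $\Theta_X$ is the bounded function defined by $\Theta_XK=\operatorname{div}_x(X(x)K)+\operatorname{div}_y(X(y)K)$.

The next identity goes back to [RS] for $p=2$. It is proved in [Or] under the restrictions listed in Section 1. For minimal nodal solutions those restrictions are unnecessary.

**Proposition 5.1.** *There is $\kappa=\kappa(N,s,p)>0$ such that every minimal nodal solution satisfies*
$$\Pi(X)=\kappa\int_{\partial\Omega}|\operatorname{tr}u|^p\,X\cdot\nu\,dS.$$
*In particular, $\int_{\partial\Omega}|\operatorname{tr}u|^p\nu_1\,dS=0$.*

*Proof.* Let $X$ be outward. Then $u\circ\varphi_t\in W$ for $t>0$. Since $J'(u)u_\pm=0$, a change of variables gives $\mathcal N(u\circ\varphi_t)=O(t)$. By (2.6) and Lemma 2.1, $J(u\circ\varphi_t)\ge m-Ct^2$. Thus $\Pi(X)\ge0$.

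Apply this to $aX_0\pm X$, where $X_0$ is a fixed outward field and $X$ is arbitrary. We get $|\Pi(X)|\le C\max_{\partial\Omega}|X\cdot\nu|$. By the Riesz theorem, $\Pi(X)=\int X\cdot\nu\,d\pi$ for a finite measure $\pi\ge0$ on $\partial\Omega$. We identify $\pi$ by blowing up.

Fix $x_0\in\partial\Omega$ and put $u_r=r^{-s}u(x_0+r\,\cdot)$. Then $|Du_r|\le C|x-y|^s$, and locally uniformly
$$u_r\to U=\operatorname{tr}u(x_0)\,(-x\cdot\nu(x_0))_+^s.$$
In the rescaled domain, $|Lu_r|\le Cr^s$. For $0\le\chi\in C_c^\infty(\mathbb R^N)$, formula (2.5) gives
$$\int|Du_r|^p\min\{\chi(x),\chi(y)\}\,d\mu=O(r^s)-2\int\phi(Du_r)\,u_r(x)(D\chi)_+\,d\mu.$$
The right side converges by dominated convergence. By Fatou's lemma, $U\in W^{s,p}_{\rm loc}$. Dominated convergence also shows that $LU=0$ in the half-space. So $U$ satisfies the same identity without the error term. By Scheffé's lemma, $|Du_r|^p\to|DU|^p$ in $L^1(B_R\times B_R,\mu)$ for every $R$.

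Fix a radial cutoff $\psi\ge0$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put $Y=\psi\,\nu(x_0)$ and $X_r=Y((\cdot-x_0)/r)$. Then
$$r^{1-N}\Pi(X_r)=o(1)-\frac1p\int|Du_r|^p\,\Theta_Y\,d\mu.$$
The integral over $B_2\times B_2$ converges by the previous paragraph. For $|y|>2$ we have $\int\Theta_YK\,dx=0$. There we may therefore replace $|Du_r|^p$ by $|Du_r|^p-|u_r(y)|^p$. For $x\in B_1$ this difference is $O(|y|^{s(p-1)})$, so dominated convergence applies. The region $|x|>2$ is symmetric.

By homogeneity and rotation invariance,
$$r^{1-N}\int X_r\cdot\nu\,d\pi\longrightarrow\kappa'|\operatorname{tr}u(x_0)|^p,\qquad\kappa'=\kappa'(N,s,p,\psi).$$
Hence $\pi$ has bounded upper $(N-1)$-density at every point, and is absolutely continuous with respect to $dS$. By Lebesgue differentiation, its density is $\kappa|\operatorname{tr}u|^p$ with $\kappa=\kappa(N,s,p)$.

Finally, for a second eigenfunction and $X(x)=x$ we have $\Pi(X)=s[u]^p>0$. Since $\pi\ge0$, this shows that $\kappa>0$. The last assertion follows from $\Pi(e_1)=0$. ∎

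## 6. Proofs of Theorems 1 and 3

**Lemma 6.1.** *Let $\sigma_0\Omega=\Omega$, let $u$ be a minimal nodal solution, and put $v=u\circ\sigma_0$. Suppose $u\not\equiv v$. Then, after possibly interchanging $u$ and $v$,*
$$u\le v\ \text{ in }\{x_1>0\},\qquad\operatorname{tr}u<\operatorname{tr}v\ \text{ on }\partial\Omega\cap\{x_1>0\}.$$

*Proof.* Suppose $u-v$ takes both signs in $\{x_1>0\}$. By (2.7) and Lemma 2.1, $J(P_0u_\ell)<J(u_\ell)\le m$ for $|\ell-\mathbf 1|\le\frac12$. For all other $\ell$ we have $J(P_0u_\ell)\le J(u_\ell)\le m-c$. So $\Psi(P_0u)<m$, contradicting (2.6).

We may thus assume $u\le v$ in $\{x_1>0\}$. For $x\in\partial\Omega$ with $x_1>0$,
$$\int(\phi(v)-\phi(u))K(x,y)\,dy=\int_{y_1>0}(\phi(v)-\phi(u))\big(K(x,y)-K(x,\sigma_0y)\big)dy>0.$$
Proposition 4.3 applies at $x$. ∎

**Proof of Theorem 1.** Suppose $\operatorname{tr}u$ does not change sign. Replacing $u$ and $f$ by $-u$ and $-f(-\,\cdot)$ if necessary, we may assume $\operatorname{tr}u\ge0$.

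*Case 1: $u$ is not even in $x_1$.* Let $v=u\circ\sigma_0$. By Steiner symmetry, $\nu_1\ge0$ on $\partial\Omega\cap\{x_1>0\}$, and $\nu_1\not\equiv0$ there. Both traces are nonnegative, so Lemma 6.1 gives
$$\int_{\partial\Omega}|\operatorname{tr}u|^p\nu_1\,dS=\int_{\partial\Omega\cap\{x_1>0\}}\big((\operatorname{tr}u)^p-(\operatorname{tr}v)^p\big)\nu_1\,dS\ne0.$$
This contradicts Proposition 5.1.

*Case 2: $u$ is even in $x_1$.* Take $w$ from Proposition 3.1. Since $\mathcal B(\cdot,u)$ is convex, we may replace $w$ by its even part. Note that $w\to u$ in $L^p$ as $t\to0$.

By (1.1) and the convexity of $F$, we have $J(w)\le m+\mathcal B(w,u)$. Writing $J'(w)w_\pm=(J'(w)-J'(u))w_\pm$ and using (2.1)–(2.4), we get $\mathcal N(w)\le C\mathcal B(w,u)^{1/2}=o(t)$. Lemma 2.1 now yields
$$J(w_\ell)\le m+o(t^2)\ \text{ for all }\ell\in\mathcal C,\qquad J(w_\ell)\le m-c\ \text{ if }|\ell-\mathbf 1|\ge\tfrac12.\tag{6.1}$$

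Put $b=t/2$. As $w$ is even, $w(\sigma_bx)=w(x-te_1)$. We check that $P_bw\in W$. Let $x\notin\Omega$.

* If $x_1>b$, then $\delta(x-te_1)\le t$. Hence $w(\sigma_bx)\ge0$ and $P_bw(x)=0$.
* If $x_1<b$, then $|t-x_1|\ge|x_1|$. Steiner symmetry gives $\sigma_bx\notin\Omega$, and again $P_bw(x)=0$.

Next we estimate the gain in (2.7). Choose $\rho,a>0$ such that both sets $\{x_1>\rho,\ \pm u>3a\}$ have positive measure. For small $t$, both sets $\{x_1>\rho,\ \pm w>2a\}$ have measure at least $c$. For $z\in(-2a,-a)$ and $z'\in(a,2a)$, put
$$G_z=\{x_1>\rho,\ w(x-te_1)<z\le w(x)\},\qquad G'_{z'}=\{y_1>\rho,\ w(y)\le z'<w(y-te_1)\}.$$
If $x_1>\rho$ and $w(x)<-2a$, then $x+jte_1\in G_z$ for some integer $1\le j\le C/t$, because $w$ vanishes off $\Omega$. Hence $|G_z|\ge ct$. In the same way, $|G'_{z'}|\ge ct$.

On $G_z\times G'_{z'}$ we have $K(x,y)-K(x,\sigma_by)\ge c$. By Fubini's theorem, the right side of (2.7) is at least $ct^2$. If $|\ell-\mathbf 1|\le\frac12$, passing from $w$ to $w_\ell$ only multiplies the levels $z,z'$ by factors comparable to $1$. So, uniformly for such $\ell$,
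$$J(P_bw_\ell)\le J(w_\ell)-ct^2.$$
Together with (6.1) and (2.7), this gives $\Psi(P_bw)<m$ for small $t$, contradicting (2.6). ∎

**Proof of Theorem 3.** Centre $B$ at $0$ and put $\mathbf b=\int_{\partial B}(\operatorname{tr}u)\,x\,dS$. Let $\sigma^e$ be the reflection in $e^\perp$. Lemma 6.1 leaves three alternatives for $\sigma^e$, and the sign of $\mathbf b\cdot e$ distinguishes them. If $\mathbf b\cdot e=0$, then $u=u\circ\sigma^e$. If $\mathbf b\cdot e>0$, then $u\ge u\circ\sigma^e$ on $\{x\cdot e>0\}$, with strict inequality for the traces.

If $\mathbf b=0$, then $u$ is radial and its trace is constant, contradicting Theorem 1. So $\mathbf b\ne0$. For distinct $x,y$ with $|x|=|y|$, take $e=x-y$. This gives the asserted symmetry and monotonicity about the axis $\mathbf b$.

By Theorem 1, $\operatorname{tr}u$ vanishes on exactly one parallel and changes sign across it. Therefore that parallel is $\mathcal Z(u)\cap\partial B$. ∎

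## 7. Proof of Theorem 2

Suppose the first assertion fails for $\varepsilon=\rho=1/n$, with sets $\Omega_n$ and minimal nodal solutions $u_n$. Write $f_n$ for the corresponding nonlinearity. In case (E), normalize $\|u_n\|_p=1$ and fix any $q\in(p,p_s^*)$.

**Step 1: convergence to a minimal nodal solution in $\Omega$.** Every $w\in C_c^\infty(\Omega)$ lies in $W(\Omega_n)$ for large $n$. Approximate a minimal nodal solution in $\Omega$ by such functions. Then (K1) and Lemma 2.1 give $\limsup\lambda_2(\Omega_n)\le\lambda_2(\Omega)$ in case (E), and $\limsup J(u_n)\le m$ in case (S).

The norms $[u_n]$ are bounded. This is clear in case (E). In case (S) we use the standard Nehari argument [SW]. Suppose $[u_n]\to\infty$ and $u_n/[u_n]\to z$ in $L^q$. If $z=0$, then $J(u_n)\ge J(au_n/[u_n])\to a^p/p$ for every $a>0$, which is impossible. If $z\ne0$, Fatou's lemma gives $0\le J(u_n)/[u_n]^p\to-\infty$, which is also impossible.

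Along a subsequence, $u_n\to u$ weakly in $W^{s,p}(\mathbb R^N)$ and strongly in $L^q$. The limit vanishes off $\overline\Omega$, so $u\in W(\Omega)$. Test with $u_n-\eta$, where $\eta\in C_c^\infty(\Omega)$, and then let $\eta\to u$. This gives $\limsup\langle Lu_n,u_n-u\rangle\le0$. By uniform convexity the convergence is strong, so $u$ solves the limit equation.

By Sobolev's inequality,
$$c\|(u_n)_\pm\|_q^p\le[(u_n)_\pm]^p\le\int|f_n(u_n)|\,(u_n)_\pm.$$
In case (S) this bounds $\|(u_n)_\pm\|_q$ from below. In case (E) it bounds the measures $|\{\pm u_n>0\}|$ from below; since $|\Omega_n\setminus\Omega|\to0$, this rules out a limit of strict constant sign a.e. in $\Omega$. In both cases $u$ changes sign. By (K1), it is a minimal nodal solution in $\Omega$.

**Step 2: the sign persists near a boundary point.** By Theorem 1, $\operatorname{tr}u>0$ at some boundary point, which we take as the origin. Then $u\ge c\delta^s$ near $0$, so $\tau_R(u)\to+\infty$ as $R\to0$. Fix $R$ with $u\ge0$ in $B_R$ and $\tau_R(u)>0$. For some $c_0>0$, some fixed $\rho<R/4$ and all large $n$,
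$$\int_{B_R^c}\phi(u_n(y))K(x,y)\,dy\ge2c_0\quad\text{for }x\in B_{2\rho}.\tag{7.1}$$
Also, $w=(u_n)_-$ tends to $0$ in $L^q(B_R)$.

We show that $w=0$ in $B_\rho$ by a De Giorgi iteration that keeps the favourable nonlocal term, as in [Co]. Use $B^j$ and $\chi_j$ from Section 4, and let $Y_j=\int_{B^j}w^p$. We claim that $Y_j\le\vartheta^jY_0$ for a fixed small $\vartheta$ and all large $n$.

Assume this holds up to the index $j$. For $x\in\operatorname{supp}\chi_j$, (7.1) gives
$$\int_{(B^j)^c}\phi(u_n(y))K\,dy\ge2c_0-o(1)-C\sum_{i<j}2^{i(N+sp)}Y_i^{(p-1)/p}\ge c_0.$$
Test the equation with $-\chi_j^pw\in W(\Omega_n)$. Since $\phi(w(x)+u_n(y))\ge\phi(u_n(y))$, the pairs outside $B^j\times B^j$ contribute at least $2c_0\int\chi_j^pw$. On $B^j\times B^j$ we use the usual Caccioppoli inequality
$$\phi(-Du_n)\,D(\chi_j^pw)\ge c|D(\chi_jw)|^p-C(w(x)+w(y))^p|D\chi_j|^p.$$
The right side of the equation contributes at most $CY_j+C\|w\|_{L^q(B_R)}^{q-p}\|\chi_jw\|_q^p$. Its second term is absorbed using Sobolev's inequality in the form
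$$c\|\chi_jw\|_q^p\le\int_{B^j\times B^j}|D(\chi_jw)|^pd\mu+C2^{jp}Y_j.$$
We obtain
$$\|w\|_{L^1(B^{j+1})}+\|w\|_{L^q(B^{j+1})}^p\le C2^{jp}Y_j.$$
Define $\theta\in(0,1)$ by $\frac1p=\theta+\frac{1-\theta}q$. Interpolation gives
$$Y_{j+1}\le(C2^{jp}Y_j)^{1+(p-1)\theta}.$$
For small $\vartheta$ and large $n$, independent of $j$, this closes the induction. So $u_n\ge0$ in $B_\rho$.

It follows from (7.1) that $\int\phi(u_n(y))K(x,y)\,dy>0$ for $x\in B_{\rho/2}$ and large $n$. If $u_n$ vanished on a ball contained in $\Omega_n\cap B_{\rho/2}$, we would have $Lu_n<0=f_n(u_n)$ there. Hence $\Omega_n\cap B_{\rho/2}\subset\operatorname{supp}(u_n)_+$.

Since $\operatorname{dist}(0,\partial\Omega_n)\to0$, a point of $\partial\Omega_n$ nearest to $0$ serves as $x_+$. The same argument at a point where $\operatorname{tr}u<0$ gives $x_-$. This contradicts the choice of $u_n$.

**Step 3: the nodal set.** Let $\Omega'$ and its complement be connected, and let $u$ now be a minimal nodal solution in $\Omega'$. For $a>0$, the open $a$-neighbourhood $O$ of $\mathbb R^N\setminus\Omega'$ is connected, and $O\cup\Omega'=\mathbb R^N$. By the Mayer–Vietoris sequence, $O\cap\Omega'$ is connected. The continuous function $u$ takes both signs in this set, so it has a zero there. Letting $a\to0$ gives $\mathcal Z(u)\cap\partial\Omega'\ne\emptyset$. ∎

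## References

* **[BBDG]** J. Benedikt, V. Bobkov, R. N. Dhara, P. Girg, *Nonradiality of second eigenfunctions of the fractional Laplacian in a ball*, Proc. Amer. Math. Soc. 150 (2022).
* **[BK]** V. Bobkov, S. Kolonitskii, *Payne nodal set conjecture for the fractional $p$-Laplacian in Steiner symmetric domains*, arXiv:2405.06936.
* **[Bo]** V. Bobkov, *On the nodal set conjecture for the $p$-Laplacian in circularly symmetric domains*, arXiv:2602.01210.
* **[BP]** L. Brasco, E. Parini, *The second eigenvalue of the fractional $p$-Laplacian*, Adv. Calc. Var. 9 (2016).
* **[CNW]** X. Chang, Z. Nie, Z.-Q. Wang, *Sign-changing solutions of fractional $p$-Laplacian problems*, Adv. Nonlinear Stud. 19 (2019).
* **[Co]** M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).
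* **[FFTW]** M. M. Fall, P. A. Feulefack, R. Y. Temgoua, T. Weth, *Morse index versus radial symmetry for fractional Dirichlet problems*, Adv. Math. 384 (2021).
* **[IM]** A. Iannizzotto, S. Mosconi, *Fine boundary regularity for the singular fractional $p$-Laplacian*, J. Differential Equations 412 (2024); arXiv:2402.02448.
* **[IMP]** A. Iannizzotto, S. Mosconi, N. S. Papageorgiou, *On the logistic equation for the fractional $p$-Laplacian*, Math. Nachr. 296 (2023).
* **[IMS]** A. Iannizzotto, S. Mosconi, M. Squassina, *Fine boundary regularity for the degenerate fractional $p$-Laplacian*, J. Funct. Anal. 279 (2020).
* **[Ja]** S. Jarohs, *Strong comparison principle for the fractional $p$-Laplacian and applications to starshaped rings*, Adv. Nonlinear Stud. 18 (2018).
* **[MS]** M. Mukherjee, S. Saha, *Nodal sets of Laplace eigenfunctions under small perturbations*, arXiv:2003.04833.
* **[Or]** A. Ortega, *Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian*, arXiv:2611.27394.
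* **[RS]** X. Ros-Oton, J. Serra, *The Pohozaev identity for the fractional Laplacian*, Arch. Ration. Mech. Anal. 213 (2014).
* **[Su]** J. Sun, *On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\mathbb R^n$*, arXiv:2611.19340.
* **[SW]** A. Szulkin, T. Weth, *The method of Nehari manifold*, in Handbook of Nonconvex Analysis and Applications, International Press, 2010.
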